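\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\claim}[1]{\par\smallskip\noindent{\em #1}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{qst}[lma]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmr}[lma]{Remark}
\newtheorem{ntt}[lma]{Notation}
\newtheorem{dsc}[lma]{}

\begin{document}

\title[Linear reconstruction of quartics]
{Two linear systems recover any smooth plane quartic from its bitangents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Lehavi's theorem that every smooth complex plane
quartic can be recovered from the unordered set of its 28 bitangents.
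The quartic is found by solving two systems of linear equations:
\begin{itemize}
\item The first is written down from the bitangents. Up to a scalar, its only
solution is a classical covariant of the quartic.
\item The second is written down from this covariant. Up to a scalar, its only
solution is the equation of the quartic.
\end{itemize}
The proof is a residue computation on the pencil of lines through a variable
point, and it treats all smooth quartics at once.
\end{abstract}
\maketitle

%
\section{Introduction}\label{Sintro}
%
\begin{dsc}
A smooth quartic in the complex projective plane has 28 bitangents, one for
each odd theta characteristic. The geometers of the 19th century knew how to
pass from these lines back to the curve, provided that the lines are suitably
labelled. This leaves the following problem:
\end{dsc}
\begin{qst}
Does the bare set of 28 lines determine the quartic, and if so, how is the
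quartic computed from it?
\end{qst}
\begin{dsc}
Aronhold \cite{Ar} recovered the curve from certain sets of seven bitangents,
which are singled out by a condition on their points of contact.
Caporaso and Sernesi \cite{CS1} showed by degeneration that a {\em general}
quartic is determined by its unlabelled bitangents, and they extended this to
general canonical curves in \cite{CS2}. They also pointed out that B\'ezout's
theorem, applied to the dual curves, settles the question for general plane
curves of degree at least $5$, but not for quartics.

The answer for {\em all} smooth quartics is due to Lehavi \cite{Le}. His proof
(we follow the arXiv version) first recovers the curve from the six pairs of
bitangents attached to a point of order $2$ on the Jacobian. This step uses the
trigonal construction and Prym varieties. The labelling is then removed by means
of Harris's computation of the monodromy of the bitangents \cite{Har} and the
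classification of finite 2-transitive groups. We know of no other proof that
covers every smooth quartic.

Our purpose is to give an elementary proof of his result:
\end{dsc}
\begin{thm}[Lehavi]\label{Tmain}
Every smooth plane quartic can be explicitly recovered from the unordered set
of its bitangents. In particular, two smooth plane quartics with the same
bitangents are equal.
\end{thm}
\begin{ntt}\label{Nmain}
We work over $\BC$. The letters $x,y,z$ stand for vectors in $\BC^3$, and a
non-zero vector also stands for the corresponding point of $\BP^2$.
We fix a smooth quartic $C=\{F=0\}$. A {\em bitangent} is a line on which $F$
restricts to a square, so tangents at hyperflexes are included.

A {\em pencil form} of bidegree $(m,n)$ is a polynomial $P(x,y)$, homogeneous
of degree $m$ in $x$ and of degree $n$ in $y$, which is unchanged by the
substitutions $y\mapsto y+cx$, $c\in\BC$. The last condition is equivalent to
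\[
  \delta P=0,\qquad\text{where }\delta:=\sum_i x_i\frac{\partial}{\partial y_i}.
\]
For fixed $x\neq0$, such a $P$ is a binary form of degree $n$ on the pencil
$\Pi_x:=\BP(\BC^3/\BC x)$ of lines through $x$. We say that $P$
{\em vanishes on} a line $L$ if $P(x,y)=0$ for all $x,y\in L$. Finally, we put
\[
  \theta_P:=\sum_i\frac{\partial P}{\partial y_i}\,dx_i .
\]
This is a 1-form in $x$; the vector $y$ is a parameter, on which the exterior
derivative $d$ does not act.
\end{ntt}
\begin{dsc}
We deduce Theorem \ref{Tmain} from a more precise statement:
\end{dsc}
\begin{thm}\label{Tlin}
For every smooth plane quartic $C=\{F=0\}$:
\begin{enumerate}
\item The pencil forms of bidegree $(9,3)$ which vanish on all the bitangents
of $C$ form a vector space of dimension one.
\item If $P$ spans this space, then the quartic forms $G(x)$ which satisfy
\[
  2G\,d\theta_P=5\,dG\wedge\theta_P
\]
identically in $x,y$ are exactly the scalar multiples of $F$.
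\end{enumerate}
\end{thm}
\begin{dsc}
The form $T$ which spans the space in (1) is classical. It comes from the sextic
covariant of a binary quartic, which vanishes precisely on squares. Its
description as a third derivative of $\sqrt F$ is Hilbert's \cite{Hi}. For that
description, and for the passage to ternary quartics, see Abdesselam and
Chipalkatti \cite{AC}. What is new here, as far as we know, is that the
bitangents determine $T$. Compared with the earlier proofs:
\begin{itemize}
\item We use no theta characteristics, Abelian varieties, monodromy, finite
groups or degenerations. The facts we quote are listed in Section \ref{Sback}.
\item Quartics with automorphisms or hyperflexes need no separate treatment.
\item The reconstruction is linear algebra, and involves no search among
labellings of the lines.
\end{itemize}
The identification of moduli spaces which is also proved in \cite{Le} is
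neither used nor reproved.
\end{dsc}
%
\section{Technical background}\label{Sback}
%
\begin{dsc}\label{Dcurve}
We need two standard facts about the curve $C$:
\begin{itemize}
\item It has finitely many flexes and finitely many bitangents. We call a point
of $C$ {\em ordinary} if the tangent line at this point meets $C$ in exactly
three points. Thus all but finitely many points of $C$ are ordinary.
\item Regular functions on $C$ are constant, and sections of $\cO_C(1)$ are
restrictions of linear forms.
\end{itemize}
\end{dsc}
\begin{dsc}\label{Driemann}
We also need Riemann's two extension theorems (see \cite{GR}, Chapter 7).
Let $Z$ be a proper analytic subset of a domain in $\BC^n$, and let $f$ be
holomorphic on the complement of $Z$. Then $f$ extends holomorphically across
$Z$ if it is locally bounded along $Z$, or if $Z$ has codimension at least $2$.
\end{dsc}
%
\section{Representing the bitangents by two equations}\label{Seq}
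%
\begin{dsc}
In this section we complete a square to obtain two pencil forms $T$ and $S$.
Away from $C$ they cut out the bitangents transversally (Lemma \ref{Lbit}).
We then find their orders of magnitude near $C$ (Lemma \ref{Lnear}).
\end{dsc}
\begin{dfn}\label{DTS}
Write $F(x+ty)=\sum_{k=0}^4a_k(x,y)t^k$. The polynomial $a_k$ has bidegree
$(4-k,k)$. We have $a_0=F(x)$, and $a_1(x,\cdot)$ is the differential of $F$ at
$x$, which is non-zero for $x\ne0$. Define
\[
  D:=a_1^2-4a_0a_2,\qquad
  T:=a_1D+8a_0^2a_3,\qquad
  S:=D^2-64a_0^3a_4+2a_1T.
\]
When $a_0\neq0$, comparing the coefficients of $t$ gives
\begin{equation}\label{Esquare}
  F(x+ty)=Q^2+\frac{T}{8a_0^2}\,t^3+\frac{2a_1T-S}{64a_0^3}\,t^4,
\end{equation}
where, for a local choice of $\sqrt{a_0}$,
\[
  Q:=\frac{8a_0^2+4a_0a_1t-Dt^2}{8a_0^{3/2}}.
\]
\end{dfn}
\begin{lma}\label{Lforms}
The polynomials $T,S$ are pencil forms of bidegrees $(9,3)$ and $(12,4)$.
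The set $\Sigma:=\{x\in\BP^2\mid T(x,\cdot)\equiv0\}$ is finite.
\end{lma}
\begin{proof}
We have $F(x+t(y+cx))=\sum a_k(1+ct)^{4-k}t^k$. Differentiating at $c=0$ gives
$\delta a_0=0$, and $\delta a_k=(5-k)a_{k-1}$ for $k\geq1$. Therefore
$\delta D=-4a_0a_1$, and
\[
  \begin{aligned}
  \delta T&=4a_0D-4a_0a_1^2+16a_0^2a_2=0,\\
  \delta S&=-8a_0a_1D-64a_0^3a_3+8a_0T=0.
  \end{aligned}
\]
For $x\in C$ we have $T(x,\cdot)=a_1(x,\cdot)^3\not\equiv0$. So the Zariski
closed set $\Sigma$ misses $C$, and hence contains no curve.
\end{proof}
\begin{lma}\label{Lbit}
Let $x,y$ be independent vectors, with $x\notin C$. The line $L=\ol{xy}$ is a
bitangent if and only if $T(x,y)=S(x,y)=0$. In this case the differentials of
$T$ and $S$ at the point $(x,y)\in\BC^6$ are linearly independent.
\end{lma}
\begin{proof}
If $T=S=0$, then $F(x+ty)=Q^2$ by \eqref{Esquare}. Conversely, suppose that
$F(x+ty)=q^2$ with $\deg q\leq2$. Then $q^2\equiv Q^2\pmod{t^3}$ and $Q(0)\neq0$,
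so $q=\pm Q$. By \eqref{Esquare}, $T=S=0$.

Now let $L$ be a bitangent, and fix a point $e\notin L$. Suppose that the
derivatives of both $T$ and $S$ at $(x,y)$ vanish in the direction
$(\alpha e,\beta e)$, where $\alpha,\beta\in\BC$. It suffices to show that
$\alpha=\beta=0$. Differentiating \eqref{Esquare} in this direction gives
\[
  (\alpha+\beta t)\,a_1(x+ty,e)=2Q\dot Q,
\]
where the derivative $\dot Q$ has degree at most $2$ in $t$. Read this as an
identity between binary forms on $L$, the four factors having degrees $1,3,2,2$.
At a zero of $Q$ the tangent line to $C$ is $L$, which does not contain $e$, so
the cubic factor does not vanish there. Hence the quadratic form $Q$ divides the
linear factor, which must be zero.
\end{proof}
\begin{rmr}
The second part of the lemma is a form of the well known fact that each
bitangent of a smooth quartic counts with multiplicity one; compare \cite{CS1},
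Lemma 3.3.1.
\end{rmr}
\begin{ntt}\label{Nnear}
Let $x^*\in C$ be an ordinary point, and let $y^*$ be any other point on its
tangent line. For $x$ near $x^*$, choose vectors $e_0,e_1$ which depend
holomorphically on $x$, such that $e_0(x^*)$ is proportional to $y^*$ and
\[
  a_1(x,e_0)=0,\qquad a_1(x,e_1)=1,\qquad \det(x,e_0,e_1)=1.
\]
(For a fixed $e$ off the tangent line take $e_1=e/a_1(x,e)$, and take for $e_0$
a multiple of $y^*-a_1(x,y^*)e_1$.) Put $b_k:=a_k(x,e_0)$. At $x=x^*$ we have
$F(x+te_0)=t^2(b_2+b_3t+b_4t^2)$. As $x^*$ is ordinary, it follows that
\begin{equation}\label{Eord}
  b_2\neq0,\qquad b_3^2-4b_2b_4\neq0\qquad\text{near }x^*.
\end{equation}
We parameterize $\Pi_x$ by $y=e_0+ue_1$, and let $s$ be a square root of $F(x)$.
Then
\[
  a_0=s^2,\qquad a_1=u,\qquad a_k=b_k+O(u).
\]
All our estimates are uniform for $x\notin C$ in a small neighbourhood of $x^*$.
We write $f\asymp s^k$ if $|f/s^k|$ lies between two positive constants.
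\end{ntt}
\begin{lma}\label{Lnear}
For $x\notin C$ close to $x^*$, the cubic $T(x,\cdot)$ has three distinct zeros
$u=sv_0,\ sv_+,\ sv_-$ on $\Pi_x$. Moreover:
\begin{enumerate}
\item $v_0=O(s)$ and $v_\pm^2=4b_2+O(s)$.
\item $\partial T/\partial u\asymp s^2$ at each of the three zeros.
\item $S\asymp s^4$ at $sv_0$, and $S\asymp s^6$ at $sv_\pm$.
\end{enumerate}
\end{lma}
\begin{proof}
Substituting $u=sv$ we get
\[
  D=s^2(v^2-4a_2),\qquad T=s^3(v^3-4a_2v+8sa_3).
\]
So $T/s^3$ is a cubic polynomial in $v$, whose coefficients differ by $O(s)$ from
those of $v^3-4b_2v$. By \eqref{Eord} the latter has simple roots. This gives
the three zeros, together with (1) and (2).

At a zero of $T$ we have $S=D^2-64s^6a_4$. At $v_0$ this equals
$s^4(16b_2^2+O(s))$. At $v_\pm$ the equation $T=0$ gives $D=-8s^3a_3/v_\pm$, so
\[
  S=64s^6\Bigl(\frac{a_3^2}{v_\pm^2}-a_4\Bigr)
   =16s^6\Bigl(\frac{b_3^2-4b_2b_4}{b_2}+O(s)\Bigr).
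\]
Now (3) follows from \eqref{Eord}.
\end{proof}
%
\section{The sum of the residues}\label{Sres}
%
\begin{dsc}
In this section $P$ is a pencil form of bidegree $(9,3)$ which vanishes on every
bitangent of $C$. We record the values of $P/S$ at the three zeros of
$T(x,\cdot)$ in a quadratic form $A(x,\cdot)$, by the classical device of summing
residues. We show that $A$ is a polynomial (Proposition \ref{Ppoly}), and then
that it is zero (Proposition \ref{Pzero}).
\end{dsc}
\begin{dfn}\label{DA}
Let $U\subset\BC^3$ be the set of non-zero vectors which lie neither on $C$ nor
on a bitangent, and let $x\in U$. By Lemma \ref{Lbit} the forms $T(x,\cdot)$ and
$S(x,\cdot)$ have no common zero on $\Pi_x$; in particular neither of them
vanishes identically. For $z\in\BC^3$ consider
\[
  \omega:=\frac{F(x)^4\,P(x,y)\,\det(x,y,z)^2}{T(x,y)\,S(x,y)}\;\det(x,y,dy).
\]
The fraction depends only on $y$ modulo $x$, and has degree $3+2-3-4=-2$ in $y$.
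So $\omega$ is a rational 1-form on $\Pi_x$. Define
\[
  A(x,z):=\sum_{y\in\Pi_x,\ T(x,y)=0}\operatorname{Res}_y\omega .
\]
This is a quadratic form in $z$, which depends only on $z$ modulo $x$. It is
homogeneous in $x$, of degree $16+9+2+1-9-12=7$.
\end{dfn}
\begin{lma}\label{LA}
In the setting of Notation \ref{Nnear}, put $m:=A(x,e_1)$. For $x\in U$ close to
$x^*$ we have $m=O(1)$ and, as polynomials in $w$,
\begin{equation}\label{EA}
  A(x,e_0+we_1)=m\,w^2+O(s)\,w+\bigl(4s^2b_2m+O(s^3)\bigr).
\end{equation}
\end{lma}
\begin{proof}
For $y=e_0+ue_1$ and $z=e_0+we_1$ we have $\det(x,y,z)=w-u$ and
$\det(x,y,dy)=du$. Therefore
\begin{equation}\label{Esum}
  A(x,e_0+we_1)=\sum_{j\in\{0,+,-\}}c_j\,(w-sv_j)^2,\qquad
  c_j:=\frac{s^8P}{S\cdot\partial T/\partial u}\bigg|_{u=sv_j}.
\end{equation}
By Lemma \ref{Lnear}, $c_\pm=O(1)$ and $c_0=O(s^2)$. The coefficient of $w^2$ is
$m=\sum c_j=O(1)$, and the coefficient of $w$ is $-2s\sum c_jv_j=O(s)$. The
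constant term is $s^2\sum c_jv_j^2$, and $c_jv_j^2=4b_2c_j+O(s)$ for each of the
three indices.
\end{proof}
\begin{prp}\label{Ppoly}
The function $A$ is a pencil form of bidegree $(7,2)$.
\end{prp}
\begin{proof}
We consider the coefficients of $A(x,\cdot)$ as functions of $x$.
\claim{Claim 1. They are holomorphic on $U$, and extend holomorphically to every
point $x'\notin C\cup\Sigma$:}
Fix a plane $H\subset\BC^3$ complementary to $x'$. It identifies $\Pi_x$ with
$\BP(H)$ for all $x$ near $x'$. Let $y'\in H\sm\{0\}$ be a zero of $T(x',\cdot)$.
Near $(x',y')$ we can write
\[
  P=gT+hS,\qquad\text{with }g,h\text{ holomorphic}.
\]
This is clear if $S(x',y')\neq0$. Otherwise, by Lemma \ref{Lbit}, the functions
$T,S$ are part of a system of local coordinates on $\BC^6$, and $P$ vanishes on
their common zeros because it vanishes on the bitangents.

Thus $P/(TS)=g/S+h/T$. For $x\in U$ the term $g/S$ has no pole at a zero of
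$T(x,\cdot)$. So the zeros of $T(x,\cdot)$ near $y'$ contribute to $A(x,z)$ the
amount
\[
  \frac{1}{2\pi i}\oint
  \frac{F(x)^4\,h(x,y)\,\det(x,y,z)^2}{T(x,y)}\;\det(x,y,dy),
\]
where $y$ runs over a small fixed circle around $y'$ in an affine chart of
$\BP(H)$. Since $x'\notin\Sigma$, the form $T(x',\cdot)$ has finitely many zeros,
and none is on this circle. Hence the integral is holomorphic in $x$ near $x'$.
For such $x$ every zero of $T(x,\cdot)$ is near a zero of $T(x',\cdot)$, and the
claim follows by summing over the latter.
\claim{Claim 2. They are polynomials:}
By Lemma \ref{LA} they are bounded near every ordinary point of $C$, so they
extend to these points as well (see \ref{Driemann}). Only finitely many points of
$\BP^2$ remain. The cone over these has codimension at least $2$ in $\BC^3$, so
the coefficients are entire functions. Being homogeneous of degree $7$, they are
polynomials.
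\end{proof}
\begin{prp}\label{Pzero}
The form $A$ is zero.
\end{prp}
\begin{proof}
We now write $y$ for the second argument of $A$.
\claim{Claim 1. There are a linear form $\lambda$ and a polynomial $B(x,y)$ of
bidegree $(3,2)$ such that}
\begin{equation}\label{EB}
  A=\lambda(x)\,(a_1^2+4a_0a_2)+a_0B.
\end{equation}
Letting $x$ tend to $x^*$ in \eqref{EA}, we see that $A(x,\cdot)$ is a multiple
of $a_1(x,\cdot)^2$ at every ordinary point of $C$. By continuity this holds at
every point of $C$. Since $a_1(x,\cdot)$ is never zero, the ratio is regular. It
has degree $7-6=1$ in $x$, so by \ref{Dcurve} it is the restriction of a linear
form $\lambda$. The polynomial $A-\lambda(x)(a_1^2+4a_0a_2)$ vanishes for
$x\in C$, and is therefore divisible by $a_0=F(x)$.
\claim{Claim 2. There is a linear form $\mu$ such that $B=\mu(y)\,a_1$:}
In the setting of Notation \ref{Nnear}, put $y=e_0$ in \eqref{EB} and $w=0$ in
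\eqref{EA}. Comparing the results and dividing by $s^2$, we get
\[
  B(x,e_0)=4b_2\,(m-\lambda(x))+O(s).
\]
As $x$ tends to $x^*$, the number $m=A(x,e_1)$ tends to $\lambda(x^*)$. Hence
$B(x^*,y^*)=0$. The ordinary point $x^*$, and the second point $y^*$ on its
tangent line, were arbitrary. By continuity, for every $x\in C$ the form
$B(x,\cdot)$ vanishes on the tangent line at $x$. That is,
\[
  B(x,y)=\mu_x(y)\,a_1(x,y)\qquad(x\in C)
\]
for a unique linear form $\mu_x$. Its coefficients are regular in $x$, again
because $a_1(x,\cdot)$ is never zero, and they have degree $3-3=0$. So
$\mu_x=\mu$ does not depend on $x$. The polynomial $B-\mu(y)a_1$ has degree $3$
in $x$ and vanishes on the quartic $C$, so it is zero.
\claim{Claim 3. Both $\lambda$ and $\mu$ are zero:}
By the first two claims,
\[
  A=\lambda(x)\,(a_1^2+4a_0a_2)+\mu(y)\,a_0a_1 .
\]
We have $\delta A=0$, $\delta a_1=4a_0$ and $\delta a_2=3a_1$. Applying $\delta$
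and dividing by $a_0$ gives
\[
  \bigl(20\lambda(x)+\mu(x)\bigr)\,a_1+4\mu(y)\,a_0=0 .
\]
Taking $x\in C$, we see that the linear form $20\lambda+\mu$ vanishes on $C$, so
it is zero. The identity then gives $\mu=0$, and hence $\lambda=0$.
\end{proof}
%
\section{Reconstruction of the quartic}\label{Srec}
%
\begin{dsc}
It remains to read off from Proposition \ref{Pzero} that the bitangents determine
$T$, and to recover $F$ from $T$. For the second step we use the fact that
$F^{-5/2}$ is an integrating factor of $\theta_T$.
\end{dsc}
\begin{proof}[Proof of Theorem \ref{Tlin}]
(1) The pencil form $T$ is non-zero, and by Lemma \ref{Lbit} and continuity it
vanishes on every bitangent. Let $P$ be any pencil form of bidegree $(9,3)$ which
vanishes on every bitangent, and let $x\in U$ be close to an ordinary point of
$C$. By Proposition \ref{Pzero} the sum \eqref{Esum} is zero. The three
polynomials $(w-sv_j)^2$ are linearly independent, so all the $c_j$ vanish.
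Thus the binary cubic $P(x,\cdot)$ vanishes at the three distinct zeros of
$T(x,\cdot)$, and is proportional to it. This holds on an open set of vectors
$x$, so $P(x,\cdot)$ and $T(x,\cdot)$ are linearly dependent for all $x$. The
ratio $P/T$ is therefore a regular function on $\BP^2\sm\Sigma$. Since $\Sigma$
is finite, it is constant.

(2) By (1) we may take $P=T$. By \eqref{Esquare}, the coefficient of $t^3$ in
the Taylor series of $\sqrt{F(x+ty)}$ is $T/(16F^{5/2})$. Writing
$\partial:=\sum y_i\,\partial/\partial x_i$, this means that
\[
  F^{-5/2}\,T=\tfrac83\,\partial^3\sqrt F,\qquad\text{and so}\qquad
  F^{-5/2}\,\theta_T=8\,d\bigl(\partial^2\sqrt F\,\bigr).
\]
Hence $F^{-5/2}\theta_T$ is closed, which is the equation
$2F\,d\theta_T=5\,dF\wedge\theta_T$.

If $G$ is another solution, then eliminating $d\theta_T$ gives
\[
  (F\,dG-G\,dF)\wedge\theta_T=0\qquad\text{for all }x,y.
\]
Let $x$ be as in the proof of (1), and let $y$ be one of the three zeros of
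$T(x,\cdot)$. Since this zero is simple, the covector $\theta_T(x,y)$ is a
non-zero equation of the line $\ol{xy}$. Two of the zeros thus give independent
covectors, and $F\,dG-G\,dF$ is proportional to both at $x$. So $d(G/F)=0$ on an
open set, and $G$ is a scalar multiple of $F$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{Tmain}]
Suppose that only the set of bitangents is given. For a polynomial $P$ of
bidegree $(9,3)$, the conditions that $\delta P=0$ and that $P$ vanish on each
of the given lines are linear equations in the coefficients of $P$. Choose a
non-zero solution. The condition $2G\,d\theta_P=5\,dG\wedge\theta_P$ is then a
system of linear equations in the $15$ coefficients of a quartic form $G$.
By Theorem \ref{Tlin} both systems have non-zero solutions, and every non-zero
solution $G$ of the second one is an equation of $C$.
\end{proof}
\begin{rmr}
Each of the two systems has a one-dimensional space of solutions. By Cramer's
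rule this space is spanned by the vector of signed maximal minors of any maximal
independent set of its equations. The coefficients of $F$ are thus given, up to a
common factor, by determinantal formulas in the coordinates of the bitangents.
\end{rmr}

\begin{thebibliography}{CS2}
\bibitem[AC]{AC} A. Abdesselam, J. Chipalkatti, {\em On Hilbert covariants},
Canad. J. Math. 66 (2014), 3--30; arXiv:1203.4761.
\bibitem[Ar]{Ar} S. Aronhold, {\em \"Uber den gegenseitigen Zusammenhang der 28
Doppeltangenten einer allgemeinen Curve 4ten Grades}, Monatsber. Akad. Wiss.
Berlin (1864), 499--523.
\bibitem[CS1]{CS1} L. Caporaso, E. Sernesi, {\em Recovering plane curves from
their bitangents}, J. Algebraic Geom. 12 (2003), 225--244; arXiv:math/0008239.
\bibitem[CS2]{CS2} L. Caporaso, E. Sernesi, {\em Characterizing curves by their
odd theta-characteristics}, J. Reine Angew. Math. 562 (2003), 101--135.
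\bibitem[GR]{GR} H. Grauert, R. Remmert, {\em Coherent analytic sheaves},
Grundlehren Math. Wiss. 265, Springer, 1984.
\bibitem[Har]{Har} J. Harris, {\em Galois groups of enumerative problems},
Duke Math. J. 46 (1979), 685--724.
\bibitem[Hi]{Hi} D. Hilbert, {\em \"Uber die nothwendigen und hinreichenden
covarianten Bedingungen f\"ur die Darstellbarkeit einer bin\"aren Form als
vollst\"andiger Potenz}, Math. Ann. 27 (1886), 158--161.
\bibitem[Le]{Le} D. Lehavi, {\em Any smooth plane quartic can be reconstructed
from its bitangents}, Israel J. Math. 146 (2005), 371--379; arXiv:math/0111017.
\end{thebibliography}

\end{document}
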